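\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\half}{\frac12}

\title[Periodic cookies: a short proof]{A short proof of the transience
criterion for excited random walk with periodic cookies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the walk on $\Z$ that steps to the right with probability $p_i$
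on its $i^{\mathrm{th}}$ visit to a site, where $(p_i)$ is a periodic
sequence in $(0,1)$. Kozma, Orenshtein and Shinkar determined when this walk
is recurrent and when it is transient to either side. We give a short proof
of their theorem, boundary cases included. It rests on the fact that the
threshold is the point where the drift of a single Markov chain changes sign.
We need no variance asymptotics, concentration inequality, diffusion
approximation or zero-one law, and we quote only Wald's identities and the
convergence theorem for Markov chains.
\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Excited random walk (ERW) is a walk whose next step depends on how often it
has visited its present position. One pictures a stack of cookies at every
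site; each visit uses up one cookie, and that cookie sets the bias of the
step. The model is due to Benjamini and Wilson~\cite{BW}, who allowed one
biased cookie per site, and to Zerner~\cite{Z}, who allowed many. It is
surveyed in~\cite{KZsurvey}.

Here the walk lives on $\Z$ and all sites carry the same stack. A
\emph{cookie environment} is thus a sequence $p=(p_i)_{i\ge1}$ in $(0,1)$.
The ERW in $p$ is the process $X=(X_t)_{t\ge0}$ with $X_0=0$ which, on its
$i^{\mathrm{th}}$ visit to a site and given the past, steps to the right with
probability $p_i$ and to the left with probability $q_i=1-p_i$. The drift
stored in the first $n$ cookies is
\[
  \delta_n=\sum_{i=1}^n(2p_i-1),\qquad \delta_0=0 .
\]

\begin{definition}
The environment $p$ is \emph{uniformly elliptic} if for some $\kappa>0$ we
have $\kappa\le p_i\le1-\kappa$ for all $i$. It is \emph{periodic}, with
period $M$, if $p_{i+M}=p_i$ for all $i$. A path of the walk is
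\emph{recurrent} if it visits every site infinitely often.
\end{definition}

\subsection{Our results}

We give a new proof of the main theorem of Kozma, Orenshtein and
Shinkar~\cite{KOS}.

\begin{thm}[Transience criterion for periodic environments]\label{thm:main}
Let $X$ be the ERW in the periodic environment given by
$(p_1,\dots,p_M)\in(0,1)^M$, and put $\ov p=\frac1M\sum_{i=1}^Mp_i$.
\begin{enumerate}
\item If $\ov p>\half$, then $X_t\to+\infty$ a.s.
\item If $\ov p<\half$, then $X_t\to-\infty$ a.s.
\item If $\ov p=\half$, put
\begin{equation}\label{eq:theta}
  \theta(p)=\frac{\sum_{i=1}^M q_i\delta_i}{2\sum_{i=1}^M p_iq_i},
\end{equation}
and let $\theta(q)$ be the same quantity for the environment $q=(q_i)$.
\begin{itemize}
\item If $\theta(p)>1$, then $X_t\to+\infty$ a.s.
\item If $\theta(q)>1$, then $X_t\to-\infty$ a.s.
\item If $\theta(p)\le1$ and $\theta(q)\le1$, then $X$ is a.s.\ recurrent.
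\end{itemize}
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:misprint}
The statement in the arXiv text of~\cite{KOS} has $4$ in place of $2$ in the
denominator of~\eqref{eq:theta}. This is a misprint. The parameter computed
in Proposition~3.1 there, and used in the proof, is~\eqref{eq:theta}, and
\cite{KP16,KP17} quote the theorem in this form. The example in
\S\ref{sec:example} shows that the last item is false with the constant $4$.
\end{rem}

The proof in~\cite{KOS} studies the \emph{forward} Markov chain of Kosygina
and Zerner~\cite{KZ}, which counts the right steps made during an excursion,
and asks whether this chain is transient. The answer depends on the ratio of
its drift to its diffusion constant, and that ratio is $\theta$. One
therefore needs the variance of a step asymptotically, with an error term at
$\theta=1$. In~\cite{KOS} this comes from the Berry--Esseen theorem. It is
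combined with an exponential concentration bound, a Lamperti-type criterion
proved by third order Taylor expansions, and the zero-one law of Amir, Berger
and Orenshtein~\cite{ABO}. Kosygina and Peterson~\cite{KP17} gave a second
proof, through squared Bessel limits and tail asymptotics for lifetimes.
Their method covers Markovian stacks and also yields limit laws, which ours
does not. Letterhos~\cite{L}, treating stacks with convergent $\delta_n$,
computed the drift of the forward chain by Wald's identity, but kept the
criterion of~\cite{KOS} and an adaptation of its variance estimate.

We ask instead whether the \emph{backward} chain, which counts the left steps
made before a hitting time, is \emph{positive} recurrent. This is a question
about the sign of a drift, and the diffusion constant does not enter. For
$\ov p=\half$ the drift tends to $1-\beta$, where
\begin{equation}\label{eq:beta}
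  \beta=\frac{\sum_{i=1}^Mp_i\delta_i}{\sum_{i=1}^Mp_i},
\end{equation}
and a summation by parts shows that $\beta>1$ exactly when $\theta(p)>1$. The
number $\beta$ has a simple meaning. A walker who has moved on to the right of
a site left it by a right step, and right steps use the $i^{\mathrm{th}}$
cookie of the period with frequency proportional to $p_i$. So $\beta$ is the
mean drift consumed at a much visited site that has been left behind. In this
form the criterion reads just like Zerner's~\cite{Z} for positive cookies: the
drift consumed per site must exceed~$1$.

The statement about Markov chains that we use is the following.

\begin{thm}[Positive recurrence criterion for Markov chains on $\N_0$]
\label{thm:chain}
Let $Y$ be a Markov chain on $\N_0$ with all transition probabilities
positive. Let $V(x)$ have the law of $Y_{n+1}$ given $Y_n=x$, and suppose that
the drift $d(x)=\E[V(x)]-x$ is finite for every $x$.
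\begin{enumerate}
\item If $\limsup_{x\to\infty}d(x)<0$, then $Y$ is positive recurrent.
\item Suppose that there are $c,C>0$ such that for all $x$
\begin{equation}\label{eq:bounds}
  d(x)\le C,\qquad \E[(V(x)-x)^2]\le C(x+1),\qquad \Pr[V(x)\ne x]\ge c .
\end{equation}
If $\sum_x d(x)^-<\infty$, then $Y$ is not positive recurrent.
\end{enumerate}
\end{thm}

Part (1) is the criterion of Foster~\cite{F} and Pakes~\cite{P}. Part (2) is
in the spirit of Kaplan's test for non-ergodicity~\cite{K,SHT}. It tolerates
a summable negative drift, and this settles the case $\theta=1$. The appendix
proves both parts.

Several ingredients come from earlier work. The backward chain goes back to
Kesten, Kozlov and Spitzer~\cite{KKS}. Basdevant and Singh~\cite{BS} brought
it to ERW and deduced its positive recurrence from transience of the walk; we
repeat their argument. Closest to our strategy are Pinsky and
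Travers~\cite[Proposition~4]{PT}. For a walk with site-based feedback they
showed that the chain is positive recurrent if and only if right transience
has positive probability, and used this to prove one of their criteria. Our
pathwise comparison is modelled on the one in~\cite{ABO} for the forward
chain, and we use Wald's identity as in~\cite{L}. The chain of residues modulo
$M$ and its stationary law are from~\cite{KOS}, with left and right exchanged.
The relation between $\beta$ and $\theta$ is equivalent to the identity
$\rho+\tilde\rho=\nu/2-1$ of~\cite{KP17,KP16}, where $\tilde\rho=-\beta$. Our
contribution is to show that these ingredients, with
Theorem~\ref{thm:chain}, give all of Theorem~\ref{thm:main} from a first
moment computation and a crude upper bound on the second moment.

\subsection{Structure of the paper}

Section~\ref{sec:MC} reduces transience of the walk to positive recurrence of
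the backward chain and computes the drift of that chain.
Section~\ref{sec:periodic} proves Theorem~\ref{thm:main}, and the appendix
proves Theorem~\ref{thm:chain}. Sections~\ref{sec:known} and~\ref{sec:open},
on known results that follow in the same way and on open questions, are not
needed for the proof.

\subsection{Basic notations and facts}

We write $\N_0=\{0,1,2,\dots\}$, $a^+=\max(a,0)$ and $a^-=\max(-a,0)$. Two
textbook facts are used.

\begin{fact}[{\cite[\S\S1.7--1.8]{N}, \cite[Theorem~4.9]{LPW}}]\label{fact:MC}
Let $Y$ be an irreducible aperiodic Markov chain on a countable set, with any
starting point. If $Y$ is positive recurrent, then it has a unique stationary
law $\pi$, and $\Pr[Y_n=y]\to\pi(y)>0$ for all $y$. Otherwise
$\Pr[Y_n=y]\to0$ for all $y$. On a finite set the first alternative holds, and
the convergence is exponentially fast.
\end{fact}

\begin{fact}[Wald's identities]\label{fact:Wald}
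Let $N_n$ be the partial sums of independent centered variables with variances
at most $1$, and let $T$ be a stopping time with $\E[T]<\infty$. Then
$\E[N_T]=0$ and $\E[N_T^2]\le\E[T]$.
\end{fact}

\noindent
(Indeed, $N_n^2-n$ is a supermartingale, so the martingale $N_{n\wedge T}$ has
second moments at most $\E[T]$ and converges in $L^2$.)

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Associating ERW with the backward Markov chain}\label{sec:MC}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $p$ is any uniformly elliptic environment. Take independent
Bernoulli trials $B_{z,i}$, for $z\in\Z$ and $i\ge1$, with
$\Pr[B_{z,i}=1]=p_i$. We construct $X$ by letting the walker, on her
$i^{\mathrm{th}}$ visit to $z$, step right if $B_{z,i}=1$ (a success) and left
if $B_{z,i}=0$ (a failure).

Almost surely every site has infinitely many successes and infinitely many
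failures. So if one site is visited infinitely often, then so are its
neighbors, and hence all sites. Consequently, almost surely,
\begin{equation}\label{eq:tri}
  X_t\to+\infty,\quad\text{or}\quad X_t\to-\infty,\quad\text{or}\quad
  X\text{ is recurrent.}
\end{equation}

\begin{definition}
Let $T_z(k)$ be the index of the $k^{\mathrm{th}}$ success at $z$. For
$x\in\N_0$ let
\[
  V_z(x)=T_z(x+1)-(x+1)
\]
be the number of failures at $z$ that are preceded by at most $x$ successes.
We drop the subscript when $z=0$. The \emph{backward chain} $Y$ is the Markov
chain on $\N_0$ with $Y_0=0$ whose step from $x$ has the law of $V(x)$.
\end{definition}

The random maps $V_z$ are i.i.d.\ and nondecreasing. All transition
probabilities of $Y$ are positive, since the trials may begin with $y$
failures followed by $x+1$ successes. Let $L_z(t)$ be the number of steps from
$z$ to $z-1$ among the first $t$ steps of $X$.

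\begin{lem}\label{lem:path}
For all $z$ and $t$ we have $L_z(t)\le V_z(L_{z+1}(t))$, with equality if
$0\le z<X_t$.
\end{lem}

\begin{proof}
Crossings of the edge $\{z,z+1\}$ alternate in direction. So whenever the
walker stands at $z$, she has crossed this edge rightwards no more often than
leftwards. Hence every failure used at $z$ in the first $t$ steps is preceded
by at most $L_{z+1}(t)$ successes, which is the inequality. If $0\le z<X_t$,
then she has used $L_{z+1}(t)+1$ successes at $z$, and therefore all such
failures.
\end{proof}

\begin{prop}\label{prop:reduction}
If $Y$ is positive recurrent, then $\Pr[X_t\to+\infty]=1$. Otherwise
$\Pr[X_t\to+\infty]=0$.
\end{prop}

\begin{proof}
Suppose that $Y$ is positive recurrent, with stationary law $\pi$. Fix $t$,
take $W_t\sim\pi$ independent of the trials, and put $W_z=V_z(W_{z+1})$ for
$z<t$. Then $W_t,W_{t-1},\dots$ is a stationary version of $Y$. Since
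$L_t(t)=0\le W_t$, Lemma~\ref{lem:path} and the monotonicity of the maps $V_z$
give $L_z(t)\le W_z$ for all $z\le t$, by downward induction. To reach $-m$
the walker must step left from each of $0,-1,\dots,1-m$. Thus
\[
  \Pr\Big[\min_{s\le t}X_s\le-m\Big]\le\Pr[W_0,W_{-1},\dots,W_{1-m}>0].
\]
The right side does not depend on $t$, by stationarity, and it tends to $0$ as
$m\to\infty$, by recurrence. So $X$ is a.s.\ bounded below, and
$X_t\to+\infty$ a.s.\ by~\eqref{eq:tri}.

Conversely, suppose that $\Pr[X_t\to+\infty]>0$. Then for some $K$ the event
\[
  A=\{X_t\to+\infty,\text{ and }L_0(t)\le K\text{ for all }t\}
\]
has positive probability. On $A$, let $\tau$ be the hitting time of a given
$n\ge1$. Then $L_n(\tau)=0$, and the equality case of Lemma~\ref{lem:path}
gives
\[
  V_0\circ V_1\circ\dots\circ V_{n-1}(0)=L_0(\tau)\le K\qquad\text{on }A.
\]
The left side is defined on the whole probability space, and has the law of
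$Y_n$. Hence $\Pr[Y_n\le K]\ge\Pr[A]$ for all $n$, and $Y$ is positive
recurrent by Fact~\ref{fact:MC}.
\end{proof}

\subsection{The drift of the backward chain}

Let
\[
  D(k)=\E[\delta_{T(k)}]
\]
be the mean drift in the cookies used up to the $k^{\mathrm{th}}$ success. It
is finite, since $|\delta_n|\le n$ and $\E[T(k)]\le k/\kappa$.

\begin{lem}\label{lem:drift}
The drift of $Y$ is $d(x)=1-D(x+1)$. If the sequence $(\delta_n)$ is bounded,
then~\eqref{eq:bounds} holds.
\end{lem}

\begin{proof}
Let $N_n=\sum_{i=1}^n(2B_{0,i}-1)-\delta_n$ and $T=T(x+1)$. The first $T$
trials consist of $x+1$ successes and $V(x)$ failures, so
\[
  V(x)-x=1-\delta_T-N_T .
\]
By Fact~\ref{fact:Wald}, $\E[N_T]=0$ and $\E[N_T^2]\le(x+1)/\kappa$. This
gives the formula for $d(x)$ and, for bounded $(\delta_n)$, the first two
bounds in~\eqref{eq:bounds}. Finally, $V(x)=x$ forces trial number $2x+1$ to
be a success, so $\Pr[V(x)\ne x]\ge\kappa$.
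\end{proof}

Together, Theorem~\ref{thm:chain}, Proposition~\ref{prop:reduction} and
Lemma~\ref{lem:drift} give a criterion in terms of $D$ alone.

\begin{cor}\label{cor:general}
Let $X$ be the ERW in a uniformly elliptic environment.
\begin{enumerate}
\item If $\liminf_{k\to\infty}D(k)>1$, then $\Pr[X_t\to+\infty]=1$.
\item If $(\delta_n)$ is bounded and $\sum_k(D(k)-1)^+<\infty$, then
$\Pr[X_t\to+\infty]=0$.
\end{enumerate}
\end{cor}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application: the periodic case}\label{sec:periodic}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A periodic environment is uniformly elliptic. If $\ov p=\half$, then
$\delta_M=0$, so $\delta_n$ depends only on $n$ modulo $M$ and is bounded. It
remains to find the limit of $D(k)$ and compare it with $1$.

\begin{prop}\label{prop:periodic}
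Let $p$ be periodic with $\ov p=\half$, and let $\beta$ be as
in~\eqref{eq:beta}.
\begin{enumerate}
\item $D(k)\to\beta$ exponentially fast.
\item $\beta>1$ if and only if $\theta(p)>1$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main} given
Proposition~\ref{prop:periodic}]
If $\ov p>\half$, then $\delta_n\to\infty$. Since $T(k)\ge k$, also
$D(k)\to\infty$, and $X_t\to+\infty$ a.s.\ by Corollary~\ref{cor:general}(1).
The case $\ov p<\half$ follows, because $-X$ is the ERW in $q$.

Let $\ov p=\half$. If $\theta(p)>1$, then $D(k)\to\beta>1$, and again
$X_t\to+\infty$ a.s. If $\theta(p)\le1$, then $\beta\le1$, so
$(D(k)-1)^+\le|D(k)-\beta|$ is summable, and $\Pr[X_t\to+\infty]=0$ by
Corollary~\ref{cor:general}(2). Applied to $-X$, this shows that
$\Pr[X_t\to-\infty]$ is $1$ if $\theta(q)>1$ and $0$ otherwise. If both
parameters are at most $1$, then~\eqref{eq:tri} leaves only recurrence.
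\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:periodic}]
(1) Extend $p_i$ and $q_i$ periodically to $i\in\Z$. After a success at an
index congruent to $j-m$, the next success comes exactly $m$ trials later with
probability $q_{j-m+1}\cdots q_{j-1}p_j$, independently of the past. So the
residues $T(k)\bmod M$ form a Markov chain with all transition probabilities
positive. The weights $(p_j)$ are invariant for it, because the mass they send
to the residue $j$ is
\[
  \sum_{m\ge1}p_{j-m}\,q_{j-m+1}\cdots q_{j-1}\,p_j
  =p_j\sum_{m\ge1}\big(q_{j-m+1}\cdots q_{j-1}-q_{j-m}\cdots q_{j-1}\big)
  =p_j ,
\]
where an empty product equals $1$. By Fact~\ref{fact:MC}, the law of
$T(k)\bmod M$ converges exponentially fast to these weights, normalized. As
$\delta_{T(k)}$ is a function of this residue, (1) follows.

(2) We have $\delta_i-\delta_{i-1}=p_i-q_i$ and $\delta_0=\delta_M=0$, so
\[
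  \sum_{i=1}^M(p_i-q_i)\delta_i
  =\half\sum_{i=1}^M\big(\delta_i^2-\delta_{i-1}^2+(p_i-q_i)^2\big)
  =\half\sum_{i=1}^M(1-4p_iq_i).
\]
Since $\sum_{i=1}^Mp_i=M/2$, this rearranges to
\[
  \sum_{i=1}^Mp_i\delta_i-\sum_{i=1}^Mp_i
  =\sum_{i=1}^Mq_i\delta_i-2\sum_{i=1}^Mp_iq_i .
\]
The left side has the sign of $\beta-1$, and the right side that of
$\theta(p)-1$.
\end{proof}

\subsection{A concrete example}\label{sec:example}

For the period $(0.9,\,0.9,\,0.1,\,0.1)$ the partial drifts are
$(0.8,\,1.6,\,0.8,\,0)$. Hence $\beta=1.12$, $\theta(p)=4/3$ and
$\theta(q)<0$, and the walk tends to $+\infty$, in agreement
with~\cite[\S3.3]{KOS}. The misprinted formula of Remark~\ref{rem:misprint}
would give $\theta(p)=2/3$ and predict recurrence. The same cookies in the
order $(0.9,\,0.1,\,0.9,\,0.1)$ give $\beta=0.72$ and $\theta(q)<0$, and that
walk is recurrent.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
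\section{More applications: convergent total drift}\label{sec:known}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For the environments of this paper, the next statement contains the criterion
of Kosygina and Zerner~\cite{KZ} for finitely many biased cookies, that of
Zerner~\cite{Z} for positive cookies with finite total drift, and the case
$|\delta|\ne1$ of the criterion of Letterhos~\cite{L}.

\begin{cor}
Suppose that $\delta_n$ converges to a finite limit $\delta$. If $\delta>1$,
then $X_t\to+\infty$ a.s., and if $\delta<-1$, then $X_t\to-\infty$ a.s. If
$|\delta_n|\le1$ for all large $n$, then $X$ is a.s.\ recurrent.
\end{cor}

\begin{proof}
Here $p_i\to\half$, so $p$ is uniformly elliptic. Since $T(k)\ge k$, we have
$\inf_{n\ge k}\delta_n\le D(k)\le\sup_{n\ge k}\delta_n$. Apply
Corollary~\ref{cor:general} to $p$ and to $q$, and use~\eqref{eq:tri}.
\end{proof}

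%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Open problems}\label{sec:open}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{enumerate}
\item For periodic $p$ with $\ov p=\half$, the speed is positive exactly when
$\theta(p)>2$, by~\cite{KP17}. Does this have an equally short proof?
\item There are transient walks with $\delta_n\to1$, by~\cite{L}, so the
summability in Corollary~\ref{cor:general}(2) cannot be weakened to
$\limsup D(k)\le1$. Which sequences with $\delta_n\to1$ give transience?
\end{enumerate}

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Positive recurrence of Markov chains on
\texorpdfstring{$\N_0$}{the integers}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\addtocontents{toc}{\protect\setcounter{tocdepth}{1}}

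We prove Theorem~\ref{thm:chain}. Start the chain at $Y_0=0$. In both parts
$d$ is bounded above, so $\E[Y_n]$ is finite and
\begin{equation}\label{eq:mean}
  \E[Y_n]=\sum_{k<n}\E[d(Y_k)].
\end{equation}

\subsection*{The case of negative drift}
Choose $\eps,K,C>0$ such that $d(x)\le-\eps+C\,\mathbf 1_{\{x\le K\}}$ for all
$x$. By~\eqref{eq:mean},
\[
  0\le\E[Y_n]\le-\eps n+C\sum_{k<n}\Pr[Y_k\le K].
\]
So $\Pr[Y_k\le K]$ does not tend to $0$, and $Y$ is positive recurrent by
Fact~\ref{fact:MC}. This proves part (1).

\subsection*{The case of summable negative part}
Suppose that the hypotheses of part (2) hold and that $Y$ is positive
recurrent, with stationary law $\pi$. We reach a contradiction by estimating
$\E[Y_n]$ in two ways.

\medskip\noindent\textbf{Step 1: $\E[Y_n]/n\to0$.}
By~\eqref{eq:mean} and~\eqref{eq:bounds} we have $\E[Y_n]\le Cn$, and
\[
  \E[V(x)^2]-x^2=2x\,d(x)+\E[(V(x)-x)^2]\le3C(x+1).
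\]
Hence $\E[Y_n^2]\le3C\sum_{k<n}(Ck+1)=O(n^2)$, that is, $Y_n/n$ is bounded in
$L^2$. It tends to $0$ in probability, because $Y_n$ converges in law to
$\pi$. So it tends to $0$ in $L^1$.

\medskip\noindent\textbf{Step 2: $\liminf\E[Y_n]/n>0$.}
Take $K_0$ with $\sum_{x\ge K_0}d(x)^-<c/2$, and let $K$ be a point where
$\pi$ attains its maximum over $\{K_0,K_0+1,\dots\}$. Put
\[
  g(x)=(x-K)^+,\qquad \varphi(x)=\E[g(V(x))]-g(x).
\]
For $x<K$ we have $\varphi(x)\ge0$. For $x>K$ we have $\varphi(x)\ge d(x)$,
since $g(y)\ge y-K$ for all $y$. At $x=K$, the identity $2a^+=|a|+a$ and the
last bound in~\eqref{eq:bounds} give
\[
  \varphi(K)=\tfrac12\big(\E|V(K)-K|+d(K)\big)\ge\tfrac c2-d(K)^- .
\]
Thus $\varphi$ is bounded below. Since $\pi(x)\le\pi(K)$ for $x\ge K$, Fatou's
lemma yields
\[
  \liminf_{k\to\infty}\E[\varphi(Y_k)]\ge\sum_x\pi(x)\varphi(x)
  \ge\pi(K)\Big(\frac c2-\sum_{x\ge K}d(x)^-\Big)>0 .
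\]
Finally $\E[Y_n]\ge\E[g(Y_n)]=\sum_{k<n}\E[\varphi(Y_k)]$, which proves
Step~2.

\medskip
The two steps contradict each other, so $Y$ is not positive recurrent. This
proves part (2). \qed

\end{document}
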